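# Complete wetting by dense quantum liquids: free-standing shells as dense as their core

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two self-bound quantum liquids that share one atomic species form a free-standing core-shell droplet if one wets the other. This has been found numerically for a coating whose surface tension is about 1% of that of the core. We show analytically, within mean-field plus Lee-Huang-Yang theory, that wetting does not require a soft coating. The two unshared species are taken to have equal masses and equal intraspecies couplings, and the wettability is controlled by their mutual scattering length $a_{13}$. For two similar liquids at any distance from the self-binding threshold, we obtain the asymptotically exact wetting line and contact angle. For weakly bound liquids, we prove complete wetting at every shell-to-core density ratio below one, in an explicit interval of $a_{13}$ containing $a_{13}=a_{11}$. In both regimes the ground state of a large droplet is a core-shell structure, and the shell can be thin while keeping its full bulk density.

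## I. INTRODUCTION

In an attractive Bose mixture, the Lee-Huang-Yang (LHY) energy can arrest the mean-field collapse and produce a self-bound liquid [1]. Such liquids have been observed in several systems, including $^{41}$K–$^{87}$Rb and $^{23}$Na–$^{87}$Rb [2]. With three species, the pairs (1,2) and (2,3) can form two different liquids. Ma and Cui proposed that the first could enclose the second [3], which would give a shell-shaped condensate without the traps used in present experiments [4]. Their shells were later found to lie higher in energy than a dimer of two droplets [5].

Ancilotto recast the question as one of wetting [6]. His simulations of $^{23}$Na–$^{39}$K–$^{41}$K give complete wetting, and a core-shell ground state, at $a_{12}\simeq-42\,a_0$. The coating is then close to its self-binding threshold. It is dilute and diffuse, and its surface tension is 1.4% of that of the core (26 against 1868 in his Table I). He left open whether wettability can be controlled independently of the density and stiffness of the coating, so that a thin, dense shell becomes possible.

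We show that it can. The scattering length $a_{13}$ enters neither pure liquid, but it sets the tension of the interface between them. When species 1 and 3 are alike, as two hyperfine states of one atom can be, the two liquids remain immiscible at $a_{13}\simeq a_{11}$ while their interface becomes cheap. We obtain three results.

1. A stable binary liquid, at any distance from threshold, completely wets a second liquid of almost the same density in a window of $a_{13}$. We find both ends of the window, and the contact angle beyond it, exactly to leading order.
2. For weakly bound liquids, complete wetting occurs at every ratio of densities, or of surface tensions, between 0 and 1. This is the largest range possible.
3. In both cases the ground state of a large droplet is a core enclosed by a shell.

The closest analytical work concerns repulsive condensates in Gross-Pitaevskii theory, either at a wall [7] or in three-component mixtures [8]. These systems have no self-bound phase and no free surface. Our first result resembles the weak-segregation wetting of Ref. [7] and Cahn's argument [9], in that a small liquid-liquid tension competes with a difference of two surface energies.

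Section II sets up the model, Section III states and derives the results, and Section IV discusses their scope. No simulations are used.

## II. METHOD

Species 1 and 3 have the same mass $m$ and the same coupling $g_{11}=g_{33}=g$. The mass $m_2$ and the coupling $g_{22}$ are arbitrary. As usual $g_{ij}=2\pi\hbar^2a_{ij}/m_{ij}$, with $m_{ij}$ the reduced mass. At zero temperature the energy is

$$
E=\int d^3r\Big[\sum_i\frac{\hbar^2}{2m_i}|\nabla\psi_i|^2+\frac12\sum_{ij}g_{ij}\rho_i\rho_j+\mathcal E_{\rm LHY}(\rho,\rho_2)\Big],\tag{1}
$$

with $\rho_i=|\psi_i|^2$ and $\rho=\rho_1+\rho_3$.

Following Ref. [1], we evaluate the LHY term at the threshold couplings, here $g_{12}=g_{23}=-\sqrt{gg_{22}}$ and $g_{13}=g$. (Reference [6] keeps the actual couplings in this term.) At that point the Bogoliubov spectrum is that of a binary mixture with densities $(\rho,\rho_2)$, plus a free-particle branch. Thus $\mathcal E_{\rm LHY}$ is the binary function of Ref. [1]. It is positive and homogeneous of degree 5/2, has Hölder-continuous first derivatives, and is smooth at positive densities.

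The two control parameters are

$$
\gamma=g_{12}-g_{23},\qquad h=g_{13}-g .
$$

We take $\psi_i\ge0$, which never raises the energy, and define

$$
X=(x,y)=\hbar\big(\sqrt{\rho/2m},\ \sqrt{\rho_2/2m_2}\big),\qquad t=\rho_3/\rho=\sin^2\phi,\qquad \tau=t(1-t).
$$

The grand-potential density is $|\nabla X|^2+x^2|\nabla\phi|^2+W$, where

$$
W(X,t)=W_0(X)+t\rho\,(\nu-\gamma\rho_2)+h\tau\rho^2 .\tag{2}
$$

Here $\nu=\mu_1-\mu_3$, and $W_0=e(\rho,\rho_2)-\mu_1\rho-\mu_2\rho_2$, with $e$ the energy density of the uniform (1,2) mixture.

At coexistence $W\ge0$, and its zeros are the bulk phases. The tension between two phases is their distance [10],

$$
\sigma(P,Q)=\inf_{\text{paths }P\to Q}\ 2\int\sqrt W\,ds,\qquad ds^2=|dX|^2+x^2d\phi^2 .\tag{3}
$$

We use the following existence theorem [11]. Let $W\ge0$ have finitely many zeros, be bounded away from zero at infinity, and be of class $C^{1,\alpha}$. Then a shortest path joins any two zeros. If it meets no other zero, it can be parametrized by $z\in\mathbb R$ as a planar interface that solves the Euler-Lagrange equations, with gradient energy equal to $W$ at each $z$. We apply this in the Cartesian variables $\Psi=(u,v,y)$, where $u=x\cos\phi$ and $v=x\sin\phi$.

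## III. WETTING OF THE (1,2) LIQUID ON THE (2,3) LIQUID

### A. Wetting geometry and physical setting

The three phases are the vacuum $V$, the (1,2) liquid $L$ at $t=0$, and the (2,3) liquid $S$ at $t=1$. Equation (3) implies $\sigma_{SV}\le\sigma_{SL}+\sigma_{LV}$. Complete wetting of $S$ by $L$ means

$$
\sigma_{SV}=\sigma_{SL}+\sigma_{LV}.\tag{4}
$$

The substrate is deformable, so the contact angle $\theta$ inside $L$ follows from Neumann's triangle [12]:

$$
\sigma_{SV}^2=\sigma_{LV}^2+\sigma_{SL}^2+2\sigma_{LV}\sigma_{SL}\cos\theta .\tag{5}
$$

To prove Eq. (4), it is not enough to show that a bare $S$ surface costs more than a thick film of $L$. A film of finite thickness could beat both and leave $\theta>0$. The main task below is to exclude all such films.

### B. Surface tensions at any distance from threshold

Start from a stable self-bound (1,2) liquid with densities $(\rho_*,\rho_{2*})$, corresponding to the point $X_*$. By this we mean that $\mu_1,\mu_2<0$, that $W_0\ge0$ vanishes only at $0$ and $X_*$, and that the Hessian $H$ of $e$ with respect to the densities is positive definite at $X_*$. We do not assume density locking or closeness to threshold.

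Let $\sigma_0$ be the surface tension of this liquid. Let $\rho(z),\rho_2(z)$ be its surface profile, assumed unique up to translation. Two further properties of the liquid enter:

$$
\chi=(H^{-1})_{22}=\Big(\frac{\partial\rho_2}{\partial\mu_2}\Big)_{\mu_1},\qquad
I=\int\rho(z)\,[\rho_{2*}-\rho_2(z)]\,dz .\tag{6}
$$

We take $I>0$, which holds whenever $\rho_2$ does not overshoot its bulk value. (If $I<0$, everything below holds with the sign of $\gamma$ reversed.) We consider small $\gamma>0$ at fixed

$$
\eta=1+\frac{2h}{\chi\gamma^2}>0 .\tag{7}
$$

**Coexistence.** For each $t$, $W$ has a minimum $X_v(t)=X_*+O(\gamma)$, and the $t$-derivatives of $X_v$ are $O(\gamma)$. We call this curve the valley and write $U(t)=W(X_v(t),t)$. Put $\nu=\gamma\rho_{2*}+\nu_2$, with $\nu_2=O(\gamma^2)$. Minimizing Eq. (2) to second order gives

$$
U=t\rho_*\nu_2+h\tau\rho_*^2-\tfrac12t^2\gamma^2\rho_*^2\chi+O(\gamma^3).
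$$

We have $U(0)=0$, and we fix $\nu_2$ by $U(1)=0$. Then

$$
U(t)=\tfrac12\,\eta\,\chi\rho_*^2\gamma^2\,\tau\,[1+O(\gamma)] .\tag{8}
$$

For small $\gamma$, therefore, $W\ge0$ and its only zeros are $V$, $L$ and $S$. The liquids are immiscible even at $h=0$, because the shared species is compressible.

**Liquid-liquid tension.** The valley is a path from $L$ to $S$ of length $O(\gamma)$. Any path that short stays within $O(\sqrt\gamma)$ of $X_*$, since $W$ grows quadratically away from the valley. Its length is thus at least $2x_*[1+o(1)]\int_0^{\pi/2}\sqrt U\,d\phi$, and the valley attains this bound. Hence

$$
\sigma_{SL}=B\sqrt\eta\;\gamma+o(\gamma),\qquad B^2=\frac{\hbar^2\rho_*^3\chi}{4m}.\tag{9}
$$

**Bare surface of $S$.** At $t=1$ we have $W=W_0+\gamma\rho(\rho_{2*}-\rho_2)+O(\gamma^2)\rho$. Use the minimizing profile of each of the potentials $W_0$ and $W(\cdot,1)$ as a trial function for the other. Join it to the correct bulk value at a depth of order $\ln(1/\gamma)$. This gives the tension of the surface that contains no species 1:

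$$
\sigma_S^0=\sigma_0+I\gamma+o(\gamma).\tag{10}
$$

### C. Contact angle and wetting transition

Equations (9) and (10) show that the bare surface and the thick film have equal energies at

$$
\eta_w=\frac{I^2}{B^2}=\frac{4mI^2}{\hbar^2\rho_*^3\chi}.\tag{11}
$$

No other state intervenes.

**Result 1.** *Fix $\eta>0$ with $\eta\ne\eta_w$. For all sufficiently small $\gamma$,*

$$
\sigma_{LV}=\sigma_0,\qquad \sigma_{SV}=\min\{\sigma_S^0,\ \sigma_{LV}+\sigma_{SL}\}.\tag{12}
$$

*Wetting is complete for $\eta<\eta_w$, that is, in the window*

$$
-\frac\chi2<\frac{g_{13}-g}{(g_{12}-g_{23})^2}<\frac{2mI^2}{\hbar^2\rho_*^3}-\frac\chi2 .\tag{13}
$$

*For $\eta>\eta_w$ wetting is partial, and*

$$
\cos\theta=\sqrt{\eta_w/\eta}+o(1).\tag{14}
$$

*Proof.* We first show that, for small $\gamma$, no minimizing interface from $V$ to either liquid contains both species 1 and 3.

Suppose that such interfaces exist along a sequence $\gamma\to0$. The fields $u$ and $v$ obey linear equations with bounded coefficients, so both are positive everywhere. With primes denoting $d/dz$ and $W_t=\partial W/\partial t$,

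$$
X''=\tfrac12\nabla_XW+(x\phi'^2,0),\qquad (x^2\phi')'=\sqrt\tau\,W_t,\qquad |X'|^2+x^2\phi'^2=W.\tag{15}
$$

Fix a small $\epsilon$, take $\gamma\ll\epsilon^2$, and put $z=0$ at the first point where $|X-X_*|=\epsilon$. Constants $C$ and $c$ do not depend on $\epsilon$ or $\gamma$.

From $z=0$ the path can be completed along the valley at a cost $O(\epsilon^2)$. By minimality, $|X-X_*|\le C\epsilon$ for all $z\ge0$. In the same way the path cannot leave a small neighborhood of $V$ and return to it, so $X$ decays exponentially as $z\to-\infty$, uniformly in $\gamma$. The total energy is at most $\sigma_0+O(\gamma)$. Hence $X(z)$ converges to the binary surface profile.

*Step 1: the surface fixes the composition gradient.* Let $p=(\ln v/u)'=\phi'/\sqrt\tau$. The second of Eqs. (15) has the two equivalent forms

$$
(uvp)'=uv\,W_t/x^2,\qquad (x^2p)'=W_t-(1-2t)x^2p^2 .\tag{16}
$$

By Eq. (2), $W_t/x^2=O(\gamma)$. In the vacuum tail $u'/u$ and $v'/v$ exceed a positive constant, because $\mu_1,\mu_3<0$. Integrating the first form gives $p=O(\gamma)$ there. The second form extends this bound over the remaining finite interval up to $z=0$, on which $x$ is bounded below.

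Now integrate the second form, using $W_t=\gamma\rho(\rho_{2*}-\rho_2)+O(\gamma^2)\rho$:

$$
x^2p\,\big|_{z=0}=\gamma\,[I+O(\epsilon)+o(1)].\tag{17}
$$

This holds however close $t$ is to 0 or 1.

*Step 2: the density relaxes to the valley.* For $z\ge0$ let

$$
\xi=X-X_v(t),\qquad K=\phi'^2+\gamma^2\tau>0 .
$$

In this region $0\le W-U\le C|\xi|^2$ and $\xi\cdot\nabla_XW\ge2c^2|\xi|^2$. Moreover $|W_t-U_t|\le C\gamma|\xi|$ and $|U_t|\le C\gamma^2$. We also have $t'=2\sqrt\tau\,\phi'$, and hence $\gamma|t'|\le K$.

The last of Eqs. (15) gives $|X'|\le C\epsilon$. The second then gives

$$
|K'|\le C\epsilon K,\qquad \gamma|t''|\le CK .\tag{18}
$$

Choose $\epsilon$ so small that $|K'|\le cK/4$. The first of Eqs. (15) becomes $\xi''=\frac12\nabla_XW+O(K)$, so that $|\xi|''\ge c^2|\xi|-CK$. Since $\xi$ is bounded, the maximum principle yields

$$
|\xi(z)|\le C\epsilon e^{-cz}+C\int_0^\infty e^{-c|z-z'|}K(z')\,dz' .
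$$

By Eq. (18) the integral is at most $CK(z)$. Using $|\xi''|\le C(|\xi|+K)$ to bound $\xi'$, we obtain

$$
|\xi|+|X'|\le C\,(\epsilon e^{-cz}+K).\tag{19}
$$

*Step 3: the bulk requires a different gradient.* Let $M=x^2\phi'$ and define the energy of the composition mode,

$$
J=M^2/x_v^2-U .
$$

From Eqs. (15),

$$
J'=t'\Big[\frac{x^2}{x_v^2}W_t-U_t-\frac{2M^2}{x_v^3}\frac{dx_v}{dt}\Big],\qquad
J=(W-U)-|X'|^2+M^2\Big(\frac1{x_v^2}-\frac1{x^2}\Big).
$$

The square bracket is $O(\gamma|\xi|+\gamma K)$. With Eq. (19),

$$
|J'|\le CK(\epsilon e^{-cz}+K),\qquad |J|\le C(e^{-2cz}+K^2).\tag{20}
$$

Let $K_0=K(0)$, so that $K(z)\le K_0e^{cz/4}$. Integrate the first bound from 0 to $z_1=c^{-1}\ln(1/K_0)$, and apply the second at $z_1$. The result is

$$
|J(0)|\le C\,(\epsilon K_0+K_0^{3/2}).\tag{21}
$$

On the other hand, Eqs. (8) and (17) give, with $\tau_0=\tau(0)$,

$$
J(0)=\frac{\gamma^2\tau_0}{x_*^2}\,[I^2-\eta B^2+O(\epsilon)+o(1)],\qquad K_0\le C\gamma^2\tau_0 .
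$$

Divide Eq. (21) by $\gamma^2\tau_0$, let $\gamma\to0$, and then let $\epsilon\to0$. We find $I^2=\eta B^2$, contrary to $\eta\ne\eta_w$.

*Conclusion.* A shortest path from $V$ to $S$ therefore either passes through $L$ or contains no species 1. This is the second of Eqs. (12). Likewise $\sigma_{LV}=\min\{\sigma_0,\sigma_{SV}+\sigma_{SL}\}$. The second alternative would force $\sigma_{SV}=\sigma_S^0$, and hence $\sigma_{LV}>\sigma_S^0>\sigma_0$, which is impossible. Inserting Eqs. (9) and (10) in Eqs. (12) and (5) gives Eqs. (13) and (14). ∎

The window (13) is nonempty however dense the starting liquid is. Inside it, the density and surface tension of the coating differ from those of the substrate only by $O(\gamma)$.

The limiting angle obeys $\tan\theta=\sqrt{\eta/\eta_w-1}$. It vanishes as a square root, whether $a_{13}$ or $a_{12}$ is varied. In the different regime of Ref. [6], the data were fitted with an exponent close to 1/3.

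### D. Complete wetting at every density ratio

We now allow the liquids to differ by any amount, but take both to be weakly bound. Define

$$
g_{12}=-\sqrt{gg_{22}}\,(1+\delta_L),\qquad g_{23}=-\sqrt{gg_{22}}\,(1+\delta_S),\qquad \Delta=a_{13}/a_{11}-1,
$$

with $0<\delta_L<\delta_S$. In terms of $n_i=\sqrt{g_{ii}}\,\rho_i$, the mean-field energy is

$$
\tfrac12(n_2-n_1-n_3)^2-\delta_Ln_1n_2-\delta_Sn_3n_2+\Delta\,n_1n_3 .\tag{22}
$$

For $\delta_S,|\Delta|\ll1$ the first term locks $n_2=n_1+n_3$. This is the standard reduction of Ref. [1]. Its corrections are of relative order $\delta_S$, like the terms omitted in LHY theory itself.

Write $\rho=\rho^Sr^2$, where $\rho^S$ is the bulk value in $S$, and set

$$
A=\frac{\delta_L}{\delta_S},\qquad k=\frac{3\Delta}{\delta_S},\qquad f=\Big[1+\sqrt{\frac{m\,a_{11}}{m_2\,a_{22}}}\,\Big]^{-1}.
$$

In suitable units the gradient energy is $|\nabla r|^2+fr^2|\nabla\phi|^2$, and the interaction energy is $-3[(1-t)A+t]r^4+k\tau r^4+2r^5$. At coexistence the chemical potentials add $[(1-t)A^3+t]r^2$. Therefore

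$$
W=(1-t)\,w_A^2+t\,w_1^2+k\tau r^4,\qquad w_\lambda(r)=r(\lambda-r)\sqrt{2r+\lambda}.\tag{23}
$$

The liquids are $L=(A,0)$ and $S=(1,1)$ in the $(r,t)$ plane, and their density ratio is $A^2$. Their bare tensions are $\sigma_1A^{7/2}$ and $\sigma_1$, where $\sigma_1=2\int_0^1w_1dr=6(1+\sqrt3)/35$.

With $k_0=w_A(1)^2=(1-A)^2(2+A)$, the counterpart of Eq. (7) is

$$
\eta=1+\frac k{k_0}=1+\frac{3\delta_S^2\,(a_{13}/a_{11}-1)}{(\delta_S-\delta_L)^2(2\delta_S+\delta_L)} .\tag{24}
$$

**Result 2.** *In the locked model (23), let $f\le36/49$. For every $0<A<1$, the pure liquids coexist and $L$ completely wets $S$ whenever*

$$
0<\eta\le\eta_0=\frac{(1+\sqrt{1+2f})^2}{9f}.\tag{25}
$$

*This interval contains $\eta=1$, that is, $a_{13}=a_{11}$. Wetting is partial for $k>4/(27f\sigma_1A^{7/2})$.*

The condition on $f$ reads $m\,a_{11}\ge(13/36)^2\,m_2a_{22}$. The range of $A$ cannot be enlarged, because Eq. (4) requires the coating to have the smaller tension.

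*Proof.* We bound path lengths by a line integral and compare paths with Green's theorem, as in Miele's method of optimal control [13].

*Step 1: a sum of squares.* Define $D=w_1-w_A=rP(r)$. Differentiating $w_\lambda$ with respect to $\lambda$ gives

$$
P(r)=\int_A^1q\,d\lambda,\qquad q=\frac{3(r+\lambda)}{2\sqrt{2r+\lambda}}>0 .
$$

The logarithmic derivative $\zeta=rP_r/P$ is the $q$-weighted mean over $\lambda\in[A,1]$ of

$$
\frac{r\,q_r}{q}=\frac{r^2}{(r+\lambda)(2r+\lambda)} .
$$

This function decreases with $\lambda$. For $r\le1$ the mean can therefore only increase if $[A,1]$ is replaced by $[0,1]$, and then by $[0,r]$. The last mean is independent of $r$ by scaling, and equals $3/2-\sqrt{3/2}$. Hence

$$
0\le\zeta<1/3\qquad(0\le r\le1).\tag{26}
$$

In particular $r/P$ increases with $r$. Since $P(1)^2=k_0$, the function $s^2=1+kr^2/P^2$ runs monotonically from 1 at $r=0$ to $\eta$ at $r=1$. For $r\le1$, Eq. (23) becomes

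$$
W=\omega^2+\frac{\tau\,G^2}{fr^2},\qquad \omega=w_A+tD,\qquad G(r)=\sqrt f\,r^2Ps .\tag{27}
$$

For $r\ge1$ we have $w_A^2-w_1^2=r^4[3(1-A)-(1-A^3)/r^2]\ge k_0r^4$, so that

$$
W\ge w_1^2+(1-t)\,r^4(k_0+tk).
$$

Thus for $\eta>0$ we have $W\ge0$, with zeros only at $V$, $L$ and $S$. For $r\le A$, Eq. (27) gives $W\ge w_A^2$. Hence $\sigma_{LV}=2\int_0^Aw_Adr=\sigma_1A^{7/2}$.

*Step 2: a bound on $G_r$.* Using $r\,s\,s_r=(s^2-1)(1-\zeta)$ and Eq. (26),

$$
G_r=\sqrt f\,D\Big(3s-\frac{1-\zeta}{s}\Big)\le\sqrt f\,D\Big(3s-\frac2{3s}\Big)\le2D .\tag{28}
$$

The last inequality is equivalent to $s^2\le\eta_0$. It holds because $s^2\le\max(1,\eta)$, and because $\eta_0\ge1$ when $f\le36/49$.

*Step 3: comparison of paths.* Since $dt=2\sqrt\tau\,d\phi$, the Cauchy-Schwarz inequality applied to Eq. (27) gives

$$
2\sqrt W\,\sqrt{dr^2+fr^2d\phi^2}\ \ge\ \alpha\equiv2\omega\,dr+G\,dt .\tag{29}
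$$

Equality holds along the flow

$$
r'=\omega,\qquad t'=2\tau G/(fr^2).
$$

The segment $t=0$ from $V$ to $L$ is a flow line. The point $L$ is a saddle of the flow, and its unstable branch $\Gamma$ enters the strip $A\le r\le1$. The branch cannot leave the strip, because $\omega(A,t)\ge0\ge\omega(1,t)$. Along it $t$ increases to 1, so $\Gamma$ is a graph over $t$ that ends at $S$.

Take any path from $V$ to $S$. Consider its part $\mathcal C$ from its last point on the edge $r=0$ to its next point $Q$ on $\Gamma$. This part lies between the edge and $\Gamma$. Removing loops only shortens it, so we may take it to be simple.

Form a counterclockwise circuit as follows. Go from $(0,0)$ to $L$ along $t=0$, follow $\Gamma$ to $Q$, return along $\mathcal C$, and close along $r=0$, where $\alpha=0$. By Green's theorem and Eq. (28),

$$
\oint\alpha=\iint(G_r-2D)\,dr\,dt\le0 .
$$

Equation (29) is an equality on the first two pieces of the circuit. Therefore

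$$
\text{length}(\mathcal C)\ \ge\ \int_{\mathcal C}\alpha\ \ge\ \int_{V\to L}\alpha+\int_{L\to Q}\alpha\ \ge\ \sigma_{LV}+\sigma(L,Q).
$$

The rest of the path has length at least $\sigma(Q,S)$. By the triangle inequality the total is at least $\sigma_{LV}+\sigma_{SL}$, which proves Eq. (4).

*Step 4: partial wetting at large $k$.* Choose $r_1$ with $4/(27fk)\le r_1^2<\sigma_{LV}$. Let $F=t\,F_1(r)$, where $F_1=0$ for $r\le r_1$, and $F_1=2\int_{r_1}^{\min(r,1)}w_1dr$ otherwise.

Since $w_1\le r$ on $[0,1]$, for $r>r_1$ we have $F_1\le r^2-r_1^2\le2r^3/(3\sqrt3\,r_1)$. Hence $F_1^2\le fkr^6$, and

$$
\tfrac14\Big(F_r^2+\frac{F_\phi^2}{fr^2}\Big)\le t^2w_1^2+\frac{\tau F_1^2}{fr^2}\le W .
$$

It follows that $\sigma_{SL}\ge F(S)-F(L)\ge\sigma_1-r_1^2$. Thus $\sigma_{SL}+\sigma_{LV}>\sigma_1\ge\sigma_{SV}$. ∎

So $a_{13}$ drives a wetting transition at every density ratio, without changing either liquid.

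The two results can be compared for $A\to1$. In the locked model $I\gamma\to\frac72\sigma_1(1-A)$ and $B^2\gamma^2\to3f(1-A)^2$, so Eq. (11) becomes

$$
\eta_w=\frac{6(2+\sqrt3)}{25f}\simeq\frac{0.896}{f}.\tag{30}
$$

Table I shows that the interval (25), which holds for all $A$, covers more than 60% of this limiting window for the mixtures listed.

**Table I.** Equations (25) and (30) for three mixtures. We use $a_{11}\simeq100\,a_0$ for $^{87}$Rb, and $a_{22}=63\,a_0$ and $52\,a_0$ for $^{41}$K and $^{23}$Na [6].

| Species 1 and 3 | Species 2 | $f$ | $\eta_0$ | $\eta_w$ |
|---|---|---|---|---|
| any | $m_2a_{22}=m\,a_{11}$ | 0.50 | 1.30 | 1.79 |
| $^{87}$Rb | $^{41}$K | 0.35 | 1.68 | 2.56 |
| $^{87}$Rb | $^{23}$Na | 0.27 | 2.07 | 3.32 |

As an example take $f=0.35$, $\delta_S=0.20$ and $\delta_L=0.14$. The coating then has 49% of the density of the core and 29% of its bare surface tension. Wetting is complete at least for $-1.6\%<a_{13}/a_{11}-1\le1.1\%$.

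### E. Core-shell droplets in the complete-wetting regime

Take atom numbers $N_i=\mathcal V_L\rho_i^L+\mathcal V_S\rho_i^S$, where $\rho_i^L$ and $\rho_i^S$ are the coexisting bulk densities. Let the radius $R\sim\mathcal V_S^{1/3}$ grow at any fixed ratio $\mathcal V_L/\mathcal V_S>0$. The excess energy $\Omega=E-\sum_i\mu_iN_i$ is the integral of the gradient energy plus $W$.

**Result 3.** *In the complete-wetting regime of Result 1 or Result 2,*

$$
\inf\Omega=(36\pi)^{1/3}\Big[\sigma_{LV}(\mathcal V_L+\mathcal V_S)^{2/3}+\sigma_{SL}\mathcal V_S^{2/3}\Big]+o(R^2).\tag{31}
$$

*In every state with this energy, up to a volume $o(R^3)$, $S$ fills a ball of volume $\mathcal V_S$ and $L$ fills the rest of an enclosing ball of volume $\mathcal V_L+\mathcal V_S$.*

*Proof.* We use the standard sharp-interface argument [10]. Core-shell minimizers of the limiting perimeter problem are also discussed in Ref. [14].

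For the upper bound, place the planar $SL$ and $LV$ profiles on concentric spheres. The atom numbers are then wrong by $O(R^2)$. Rescaling each field by $1+O(1/R)$ corrects them at a cost $O(R)$.

For the lower bound, take any state with $\Omega=O(R^2)$, and let $\Phi=\sigma(V,\Psi)$ at each point of space. By Eq. (3), $|\nabla\Phi|$ does not exceed the excess energy density. The coarea formula and the isoperimetric inequality give

$$
\Omega\ge\int_0^\infty\text{Area}\,(\partial\{\Phi>b\})\,db\ge(36\pi)^{1/3}\int_0^\infty\text{Vol}\,\{\Phi>b\}^{2/3}\,db .
$$

Let $\mathcal R_L$ and $\mathcal R_S$ be the regions where $\Psi$ is within $\epsilon$ of $L$ and $S$. Elsewhere $W\ge c_\epsilon|\Psi|^2$, so only $O(R^2)$ atoms lie outside these regions. Counting species 1 and 3 shows that their volumes are $\mathcal V_L$ and $\mathcal V_S$, up to $O(\epsilon R^3)$.

Up to a volume $O(R^2)$, the set $\{\Phi>b\}$ equals

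- $\mathcal R_L\cup\mathcal R_S$ for $C\epsilon<b<\sigma_{LV}-C\epsilon$;
- $\mathcal R_S$ for $\sigma_{LV}+C\epsilon<b<\sigma_{SV}-C\epsilon$.

By Eq. (4), the second range has length $\sigma_{SL}-2C\epsilon$. Letting $R\to\infty$ and then $\epsilon\to0$ gives Eq. (31).

If Eq. (31) is attained, the isoperimetric inequality is asymptotically saturated at some level in each range. A set whose area exceeds the isoperimetric minimum by a fraction $\beta$ differs from a ball by a volume fraction at most $C\sqrt\beta$ [15]. Both sets are therefore asymptotically balls, and the second lies inside the first. ∎

Dimers and caps that leave a finite fraction of the core exposed thus lie higher in energy by an amount of order $R^2$. The ratio of mean shell thickness to core radius is $(1+\mathcal V_L/\mathcal V_S)^{1/3}-1$. It can be made as small as desired in a sufficiently large droplet, while the shell keeps its bulk density. The position of the core inside the outer ball is not fixed at this order.

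## IV. CONCLUSIONS

A quantum liquid need not be soft in order to wet another. When the two unshared species are alike, $a_{13}$ controls the wettability and leaves both liquids unchanged. Complete wetting then occurs at any distance from the self-binding threshold for two similar liquids, and at any density ratio below one for two weakly bound liquids. The ratio of surface tensions, 0.014 in Ref. [6], can take any value below one. The resulting ground states are free-standing shells that can be both thin and dense.

These statements have limits. They concern the functional (1) with $m_1=m_3$ and $g_{11}=g_{33}$, and do not re-derive the transition of Ref. [6] for Na–K–K. Result 1 is asymptotic in $\gamma$ and does not determine the order of the transition in a vanishing neighborhood of $\eta_w$. Result 2 uses density locking. Result 3 gives no minimum atom number. As in Ref. [6], the shell is hollow only in species 1.

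The price of a dense shell is that the window in $a_{13}$ narrows as $(1-A)^2$, although it always contains $a_{13}=a_{11}$. Hyperfine states of $^{87}$Rb have nearly equal scattering lengths [16], and rubidium forms droplets with both $^{41}$K and $^{23}$Na [2]. We have not identified a magnetic field at which two rubidium states are both bound to the same partner. Finding such a field, or an equivalent dressing scheme, is the next step toward an experiment.
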